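\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage{microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Dir}{Dir}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Validity of Gaffke's Test for \\ Means of Nonnegative Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K(x)$ be the probability that $\sum_{i=1}^n x_iD_i\le1$, where $(D_0,\ldots,D_n)$ is uniform on the simplex. Confirming a conjecture of \citet{Gaffke}, \citet{VT} showed that $\Pp\{K(X)\le\alpha\}\le\alpha$ when the coordinates of $X$ are independent and nonnegative with means at most one. We give a short proof of their theorem. It is a backward induction whose step rests on a four-term identity, and it needs no chain measures, sorting of the variables, or mass transport. The one external result used is that convolution preserves log-concavity.
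\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that we observe independent nonnegative random variables $X_1,\ldots,X_n$, whose laws are otherwise arbitrary and may differ, and wish to test whether all their means are at most $1$. For this purpose \citet{Gaffke} suggested the statistic $K(x)=\Pp\{\sum_{i=1}^n x_iD_i\le1\}$, $x\in[0,\infty)^n$, where $(D_0,\ldots,D_n)\sim\Dir(1,\ldots,1)$. Throughout, $E_0,E_1,\ldots$ denote independent exponential variables of mean one. Dividing $E_0,\ldots,E_n$ by their sum produces the Dirichlet vector, so
\begin{equation}
    \label{eq:Kexp}
    K(x)=\Pp\Big\{\textstyle\sum_{i=1}^n (x_i-1)E_i-E_0\le0\Big\}.
\end{equation}
In particular, raising an observation cannot raise $K$. The following theorem says that $K$ can be read as a $p$-value at every sample size.

\begin{theorem}[\citealp{VT}]
    \label{thm:main}
    Let $n\ge1$ and $\alpha\in[0,1]$. Every random vector $X=(X_1,\ldots,X_n)$ with independent nonnegative coordinates of mean at most $1$ satisfies $\Pp\{K(X)\le\alpha\}\le\alpha$.
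\end{theorem}

The statement was conjectured by \citet{Gaffke}, who reduced it to two-point laws and settled $n=2$. \citet{LMT} treated Bernoulli and half-Bernoulli samples. The proof of \citet{VT} sorts the two-point variables by their low values and inserts them one at a time into a maximal chain of subsets. It then compares the resulting hybrid measures by a mass transport, whose sign comes from a Stein-type identity and a likelihood-ratio inequality. The theorem has since been applied to confidence intervals \citep{Ming}, to universal inference \citep{PullRamdas}, and to Feige's conjecture \citep{Fu,NieWei}. Later proofs of Feige's conjecture bypass it \citep{Ling,MS}, but we know of no second proof of the theorem itself.

The proof below keeps three ingredients from \citet{VT}: the two-point mixture, the ratio they call $\theta$, and the log-concavity argument for its monotonicity. All three are derived here. The new ingredients are a symmetric potential, which takes the place of the chains and their measures, and an exchange of two entries, which makes the coefficients in the induction step exactly equal to the probabilities of the new variable. No error term remains, so the sorting and the transport are not needed (see Remark~\ref{rem:compare}).

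\paragraph{Proof outline.}

Section~\ref{sec:twopoint} treats centered two-point variables. For a symmetric function $\Phi$ on finite lists of numbers, with values in $[0,\alpha]$, we define a slope $\Delta\Phi$. At the empty list every slope is at most $\alpha$, and for one explicit choice of $\Phi$ the slope dominates the indicator of rejection. A local lemma (Section~\ref{sec:local}) shows that a slope, averaged over its last entry, is dominated by another slope. Applying this lemma $n$ times bounds the rejection probability by a slope at the empty list, hence by $\alpha$. Section~\ref{sec:global} obtains the general case by centering and mixing.

\section{Two-point systems, potentials, and validity}
\label{sec:twopoint}

For $-1\le a<0<b$, the law on $\{a,b\}$ with mean zero is
\begin{equation}
    \label{eq:nu}
    \nu_{a,b}=p\,\delta_b+q\,\delta_a,
    \qquad p=\frac{-a}{b-a},
    \qquad q=\frac{b}{b-a}.
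\end{equation}

A \emph{list} is a finite sequence $z=(z_1,\ldots,z_m)$ of nonzero real numbers. The empty list $\varnothing$ is allowed, and $(z,t)$ denotes $z$ with the entry $t$ appended. Put
\[
    L_z=\sum_{i=1}^m z_iE_i,
    \qquad
    G(z)=\Pp\{L_z\le0\}.
\]
The function $G$ is nonincreasing in each entry. It is also \emph{symmetric}, meaning unchanged when the entries are permuted. By \eqref{eq:Kexp}, $K(1+z_1,\ldots,1+z_m)=G(z,-1)$. For $s<0<t$ we have
\[
    G(z,s)-G(z,t)=\Pp\{-tE_{m+1}<L_z\le-sE_{m+1}\}>0,
\]
since, given $L_z$, the event occurs whenever $E_{m+1}$ is large enough.

Fix $\alpha\in[0,1]$ for the rest of the paper. A \emph{potential} is a symmetric function $\Phi$ on lists with values in $[0,\alpha]$. Its \emph{slope} at $z$ is
\begin{equation}
    \label{eq:slope}
    \Delta\Phi(z)=\inf_{-1\le s<0<t}\ \frac{\Phi(z,s)-\Phi(z,t)}{G(z,s)-G(z,t)}.
\end{equation}

\begin{lemma}[Endpoint bounds]
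    \label{lem:ends}
    Every potential satisfies $\Delta\Phi(\varnothing)\le\alpha$. The potential $\Phi=\min(G,\alpha)$ satisfies $\Delta\Phi(z)\ge\one_{\{G(z,-1)\le\alpha\}}$ for every list $z$.
\end{lemma}
\begin{proof}
    At $z=\varnothing$ the denominator in \eqref{eq:slope} is $1$ and the numerator is at most $\alpha$. For $\Phi=\min(G,\alpha)$, every quotient in \eqref{eq:slope} is nonnegative. If $G(z,-1)\le\alpha$, then $G(z,t)\le G(z,s)\le\alpha$ for all $-1\le s<0<t$, and every quotient equals $1$.
\end{proof}

The two bounds are linked by Lemma~\ref{lem:local} in the next section. Given $Y\sim\nu_{a,b}$ and a potential $\Phi$ with nonnegative slope, that lemma supplies a potential $\Psi$ such that
\begin{equation}
    \label{eq:step}
    \Ee\,\Delta\Phi(z,Y)\le\Delta\Psi(z)
    \qquad\text{for every list }z.
\end{equation}
The slope of $\Psi$ is then nonnegative too, so the step can be repeated.

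\begin{proposition}[Two-point validity]
    \label{prop:twopoint}
    Let $n\ge0$, and let $Y_1,\ldots,Y_n$ be independent, each with a law of the form \eqref{eq:nu}. Then $\Pp\{G(Y_1,\ldots,Y_n,-1)\le\alpha\}\le\alpha$.
\end{proposition}
\begin{proof}
    Start from $\Phi_n=\min(G,\alpha)$. For $k=n,\ldots,1$, let $\Phi_{k-1}$ be the potential that Lemma~\ref{lem:local} gives for $Y_k$ and $\Phi_k$. As $Y_k$ is independent of $(Y_1,\ldots,Y_{k-1})$, Lemma~\ref{lem:ends} and \eqref{eq:step} yield
    \begin{align*}
        \Pp\{G(Y_1,\ldots,Y_n,-1)\le\alpha\}
        &\le\Ee\,\Delta\Phi_n(Y_1,\ldots,Y_n)\\
        &\le\Ee\,\Delta\Phi_{n-1}(Y_1,\ldots,Y_{n-1})
        \le\cdots\le\Delta\Phi_0(\varnothing)\le\alpha.
    \end{align*}
    When $n=0$, Lemma~\ref{lem:ends} alone suffices.
\end{proof}

\section{Proof of the local averaging lemma}
\label{sec:local}

The value $\Psi(z)$ will be a weighted average of $\Phi(z,a)$ and $\Phi(z,b)$, with weights built from densities at the origin. For $t\ne0$, the variable $tE_0$ has the bounded density $e_t(x)=|t|^{-1}e^{-x/t}\one_{\{x/t>0\}}$. For a nonempty list $z$, the density of $L_z$ is therefore $\rho_z=e_{z_1}*\cdots*e_{z_m}$, and we set
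\[
    f(z)=\rho_z(0).
\]
These convolutions are defined at every point and do not depend on the order of the factors, so $f$ is symmetric. If $a<0<b$, then $e_a*e_b$ is positive everywhere, and hence $f(z,a,b)>0$ for every list $z$.

\begin{lemma}[Exponential sums]
    \label{lem:exp}
    For every list $z$ and all nonzero $s,t$,
    \begin{align}
        G(z)-G(z,t)&=t\,f(z,t)\qquad\text{if }z\ne\varnothing,
        \label{eq:append}\\
        G(z,s)-G(z,t)&=(t-s)\,f(z,s,t).
        \label{eq:diff}
    \end{align}
    If $s<0<t$ and $a<0<b$, then also
    \begin{equation}
        \label{eq:cross}
        f(z,s,a)\,f(z,t,b)\le f(z,s,b)\,f(z,t,a).
    \end{equation}
\end{lemma}
\begin{proof}
    For either sign of $t$, the exponential distribution function gives
    \[
        \one_{\{x\ge0\}}-\Pp\{tE_0\le x\}=t\,e_t(x),\qquad x\ne0.
    \]
    If $z\ne\varnothing$, then $L_z\ne0$ almost surely. Setting $x=-L_z$ and taking expectations proves \eqref{eq:append}. For any $z$, this identity and symmetry give
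    \[
        G(z,s)-G(z,s,t)=t\,f(z,s,t),
        \qquad
        G(z,t)-G(z,s,t)=s\,f(z,s,t),
    \]
    and subtracting proves \eqref{eq:diff}.

    If $z=\varnothing$, then \eqref{eq:cross} holds because $f(s,a)=0$. Otherwise let $h(x)=\rho_z(-x)$. Each $e_{z_i}$ is log-concave, and a convolution of log-concave densities on $\RR$ is log-concave \citep{Prekopa}, so $h$ is log-concave. Put $(S,T,A,B)=(sE_1,tE_2,aE_3,bE_4)$. Since $S\le T$ and $A\le B$, the points $S+B$ and $T+A$ lie in the interval $[S+A,T+B]$, symmetrically about its midpoint. Therefore
    \[
        h(S+A)\,h(T+B)\le h(S+B)\,h(T+A).
    \]
    On each side the two factors are independent. Moreover $\Ee\,h(S+A)=f(z,s,a)$, and likewise for the other three factors. Taking expectations proves \eqref{eq:cross}.
\end{proof}

Identities \eqref{eq:append} and \eqref{eq:diff} are a density form of the classical recursion for the volume cut from a simplex by a half-space \citep{Varsi}. The argument for \eqref{eq:cross} is the likelihood-ratio argument of \citet[Lemma~5]{VT}.

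\begin{lemma}[Local averaging]
    \label{lem:local}
    Let $Y\sim\nu_{a,b}$ with $-1\le a<0<b$, and let $\Phi$ be a potential with $\Delta\Phi\ge0$. Then some potential $\Psi$ satisfies \eqref{eq:step}.
\end{lemma}
\begin{proof}
    Set $\Psi(\varnothing)=0$; this value enters no slope. For $z\ne\varnothing$, with $p,q$ as in \eqref{eq:nu}, define
    \[
        \Psi(z)=u(z)\,\Phi(z,b)+v(z)\,\Phi(z,a),
        \qquad
        u(z)=\frac{p\,f(z,a)}{f(z,a,b)},
        \qquad
        v(z)=\frac{q\,f(z,b)}{f(z,a,b)}.
    \]
    The weights $u,v$ are symmetric and nonnegative. They sum to $1$ because, by \eqref{eq:append} and \eqref{eq:diff},
    \[
        b\,f(z,b)-a\,f(z,a)=G(z,a)-G(z,b)=(b-a)\,f(z,a,b).
    \]
    Thus $\Psi$ is a potential.

    Now fix any list $z$ and numbers $-1\le s<0<t$. Write the entries appended to $z$ as subscripts, so that $u_s=u(z,s)$, $\Phi_{bs}=\Phi(z,b,s)$, and so on. By symmetry, the order of the subscripts does not matter. Let $\lambda=u_t-u_s=v_s-v_t$. By \eqref{eq:cross},
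    \[
        \lambda=u_tv_s-u_sv_t
        =pq\,\frac{f_{ta}f_{sb}-f_{sa}f_{tb}}{f_{sab}\,f_{tab}}\ge0.
    \]
    Adding and subtracting $\lambda\Phi_{ba}=\lambda\Phi_{ab}$ gives the four-term identity
    \begin{equation}
        \label{eq:four}
        \Psi_s-\Psi_t
        =u_s(\Phi_{bs}-\Phi_{bt})+\lambda(\Phi_{ba}-\Phi_{bt})
        +v_t(\Phi_{as}-\Phi_{at})+\lambda(\Phi_{as}-\Phi_{ab}).
    \end{equation}
    In each of the four differences, the last entry passes from a value in $[-1,0)$ to a positive value. So the first two differences are numerators in \eqref{eq:slope} at the list $(z,b)$, and the last two are numerators at $(z,a)$. Their coefficients are nonnegative, whence
    \begin{equation}
        \label{eq:lower}
        \Psi_s-\Psi_t\ge P\,\Delta\Phi(z,b)+Q\,\Delta\Phi(z,a),
    \end{equation}
    where
    \begin{align*}
        P&=u_s(G_{bs}-G_{bt})+\lambda(G_{ba}-G_{bt})
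          =u_s(G_{bs}-G_{ba})-u_t(G_{bt}-G_{ba}),\\
        Q&=v_t(G_{as}-G_{at})+\lambda(G_{as}-G_{ab})
          =v_s(G_{as}-G_{ab})-v_t(G_{at}-G_{ab}).
    \end{align*}
    For $r\in\{s,t\}$, identity \eqref{eq:diff} and the definition of the weights give
    \begin{align*}
        u_r(G_{br}-G_{ba})&=u_r\,(a-r)f_{rab}=p\,(a-r)f_{ra}=p\,(G_r-G_a),\\
        v_r(G_{ar}-G_{ab})&=v_r\,(b-r)f_{rab}=q\,(b-r)f_{rb}=q\,(G_r-G_b).
    \end{align*}
    Hence $P=p\,(G_s-G_t)$ and $Q=q\,(G_s-G_t)$. Dividing \eqref{eq:lower} by $G_s-G_t>0$ and taking the infimum over $s,t$, we obtain $\Delta\Psi(z)\ge p\,\Delta\Phi(z,b)+q\,\Delta\Phi(z,a)$, which is \eqref{eq:step}.
\end{proof}

\begin{remark}
    \label{rem:compare}
    The two terms with coefficient $\lambda$ in \eqref{eq:four} lead from the pair $\{s,a\}$ to the pair $\{t,b\}$ by way of $\{a,b\}$. This intermediate pair holds both values of the same variable $Y$, so it does not describe an outcome of the system. A chain of outcomes, as in \citet{VT}, goes by way of $\{s,b\}$ instead. That route replaces $P$ by $u_t(G_{bs}-G_{bt})=P+\lambda(a-s)f_{sab}$. The extra term is their transfer coefficient, and they sort the variables in order to make it nonnegative.
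\end{remark}

\section{Reduction of the general case}
\label{sec:global}

It remains to remove the two-point assumption. We use the standard decomposition familiar from the Skorokhod embedding, which also appears in \citet[Lemma~7]{VT}.

\begin{lemma}[Two-point mixture]
    \label{lem:mix}
    A probability measure $\mu$ on $[-1,\infty)$ with mean zero is a mixture of $\delta_0$ and the laws \eqref{eq:nu}.
\end{lemma}
\begin{proof}
    Let $M=\int_{b>0}b\,\mu(db)=\int_{a<0}(-a)\,\mu(da)$. If $M=0$, then $\mu=\delta_0$. Otherwise
    \[
        \mu=\mu(\{0\})\,\delta_0+\frac1M\iint_{a<0<b}(b-a)\,\nu_{a,b}\,\mu(da)\,\mu(db).
    \]
    Indeed, for a Borel set $C$ we have $(b-a)\,\nu_{a,b}(C)=b\,\one_C(a)-a\,\one_C(b)$, whose double integral is $M\mu(C\setminus\{0\})$. Taking $C=\RR$ shows that the mixing weights have total mass one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
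    The variables $Y_i=X_i-\Ee X_i$ are independent, have mean zero, and satisfy $1+Y_i\ge X_i\ge0$. By the monotonicity of $K$, the event $K(X)\le\alpha$ forces $Y=(Y_1,\ldots,Y_n)$ to lie in
    \[
        R=\{y\in[-1,\infty)^n:K(1+y_1,\ldots,1+y_n)\le\alpha\}.
    \]
    This set is Borel, by Fubini's theorem applied to \eqref{eq:Kexp}. By Lemma~\ref{lem:mix} and Fubini's theorem again, the law of $Y$ is a mixture of product measures whose factors are $\delta_0$ or of the form \eqref{eq:nu}. Under such a product measure, the coordinates with law $\delta_0$ drop out of the sum in \eqref{eq:Kexp}. Proposition~\ref{prop:twopoint}, applied to the other coordinates, then shows that $R$ has measure at most $\alpha$. Integrating over the mixture gives $\Pp\{K(X)\le\alpha\}\le\Pp\{Y\in R\}\le\alpha$.
\end{proof}

\begin{thebibliography}{11}

\bibitem[Fu et~al.(2026)]{Fu}
W.~Fu, Y.~Han, G.~Wang, J.~Yan, P.~Zhang, and Z.~Zhou.
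\newblock Sharp small-deviation inequalities for sums of independent nonnegative random variables.
\newblock arXiv:2607.23980, 2026.

\bibitem[Gaffke(2005)]{Gaffke}
N.~Gaffke.
\newblock Three test statistics for a nonparametric one-sided hypothesis on the mean of a nonnegative variable.
\newblock \emph{Mathematical Methods of Statistics}, 14(4):451--467, 2005.

\bibitem[Learned-Miller and Thomas(2019)]{LMT}
E.~Learned-Miller and P.~S. Thomas.
\newblock A new confidence interval for the mean of a bounded random variable.
\newblock arXiv:1905.06208, 2019.

\bibitem[Ling(2026)]{Ling}
Z.~Ling.
\newblock On Samuels' conjecture.
\newblock arXiv:2608.18392, 2026.

\bibitem[Milojevi\'c and Sudakov(2026)]{MS}
A.~Milojevi\'c and B.~Sudakov.
\newblock Perfect matchings in hypergraphs and Feige's inequality.
\newblock arXiv:2610.10380, 2026.

\bibitem[Ming et~al.(2026)]{Ming}
J.~Ming, A.~Ramdas, Y.~Shen, R.~Wang, and I.~Waudby-Smith.
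\newblock A triply efficient finite-sample confidence interval for bounded means.
\newblock arXiv:2607.18661, 2026.

\bibitem[Nie and Wei(2026)]{NieWei}
Z.~Nie and J.~Wei.
\newblock On Feige's conjecture.
\newblock arXiv:2607.24528, 2026.

\bibitem[Pr\'ekopa(1973)]{Prekopa}
A.~Pr\'ekopa.
\newblock On logarithmic concave measures and functions.
\newblock \emph{Acta Scientiarum Mathematicarum (Szeged)}, 34:335--343, 1973.

\bibitem[Pull and Ramdas(2026)]{PullRamdas}
Y.~Pull and A.~Ramdas.
\newblock Gaffke likelihood ratio test and universal inference.
\newblock arXiv:2612.37368, 2026.

\bibitem[Varsi(1973)]{Varsi}
G.~Varsi.
\newblock The multidimensional content of the frustum of the simplex.
\newblock \emph{Pacific Journal of Mathematics}, 46:303--314, 1973.

\bibitem[Vlassis and Thomas(2026)]{VT}
N.~Vlassis and P.~S. Thomas.
\newblock An exact distribution-free test for means of nonnegative random variables.
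\newblock arXiv preprint, July 2026.

\end{thebibliography}

\end{document}
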